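\documentclass{article}

\usepackage{proof,amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\CC}{\boldsymbol{!}\mathbf{L}^{\!*}}
\newcommand{\CCu}{\boldsymbol{!}\mathbf{L}^{\!*}_{\SL}}
\newcommand{\Lu}{\mathbf{L}^{\!*}}
\newcommand{\PERM}{\mathrm{perm}}
\newcommand{\CONTR}{\mathrm{contr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\val}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Undecidability for the Lambek Calculus
with a Relevant Modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kanovich, Kuznetsov, and Scedrov proved that the Lambek calculus with a
modality allowing contraction and permutation, but not weakening, is
undecidable, even with only one division. We give a short
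self-contained proof of this theorem. The antecedent is used as a
queue, and each production of an arbitrary generative grammar becomes a
single formula. One direction of the encoding consists of two small
derivations, and the other is an evaluation in one language model.
The proof needs no intermediate calculus, no cut elimination, and no
analysis of the shape of derivations.
\end{abstract}

\section{The Lambek Calculus with a Relevant Modality}\label{S:calculus}

We consider the calculus $\CC$ of Kanovich, Kuznetsov, and
Scedrov~\cite{KKS2016}. It adds a modality, ${!}$, to $\Lu$, the
product-free Lambek calculus in which antecedents may be
empty~\cite{Lambek1961}.

Fix a countably infinite set $\Var$ of variables. Formulae are formed
from variables by the two {\em divisions,} $\SL$ and $\BS$, and the
unary connective ${!}$. A {\em sequent} is an expression $\Pi \to C$,
where the {\em antecedent} $\Pi$ is a finite, possibly empty, sequence
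of formulae and $C$ is a formula. The axioms are the sequents
$A \to A$, for all formulae $A$, and these are the rules:
$$
\infer[(\SL\to)]{\Delta_1, B \SL A, \Pi, \Delta_2 \to C}
{\Pi \to A & \Delta_1, B, \Delta_2 \to C}
\qquad
\infer[(\to\SL)]{\Pi \to B \SL A}{\Pi, A \to B}
$$
$$
\infer[(\BS\to)]{\Delta_1, \Pi, A \BS B, \Delta_2 \to C}
{\Pi \to A & \Delta_1, B, \Delta_2 \to C}
\qquad
\infer[(\to\BS)]{\Pi \to A \BS B}{A, \Pi \to B}
$$
$$
\infer[({!}\to)]{\Delta_1, {!}A, \Delta_2 \to C}
{\Delta_1, A, \Delta_2 \to C}
\qquad
\infer[(\to{!})]{{!}A_1, \dots, {!}A_n \to {!}B}
{{!}A_1, \dots, {!}A_n \to B}
$$
$$
\infer[(\PERM_1)]{\Delta_1, \Pi, {!}A, \Delta_2 \to C}
{\Delta_1, {!}A, \Pi, \Delta_2 \to C}
\qquad
\infer[(\PERM_2)]{\Delta_1, {!}A, \Pi, \Delta_2 \to C}
{\Delta_1, \Pi, {!}A, \Delta_2 \to C}
$$
$$
\infer[(\CONTR)]{\Delta_1, {!}A, \Delta_2 \to C}
{\Delta_1, {!}A, {!}A, \Delta_2 \to C}
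$$

There is no weakening rule, which is why ${!}$ is called
{\em relevant,} and there is no cut rule. Removing $\BS$ and its two
rules gives the one-division fragment, $\CCu$.

Our goal is a new proof of the main theorem of~\cite{KKS2016}, which
answered a question of Morrill and Valent\'{\i}n~\cite{MorVal}.

\begin{theorem}\label{Th:main}
Derivability is undecidable both in $\CC$ and in $\CCu$.
\end{theorem}

\begin{remark}
The only result we use without proof is the classical fact that every
recursively enumerable language is generated by a grammar; it is stated
in Section~\ref{S:shifts}. Earlier proofs, and the ideas we borrow from
them, are discussed after the proof, in Section~\ref{S:undec}.
\end{remark}

\section{Language Models for $\CC$}\label{S:models}

Let $W$ be an alphabet and let $\varepsilon$ be the empty word. A
{\em model} assigns a language $\val{p} \subseteq W^*$ to each
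variable $p$. Writing concatenation as juxtaposition, we extend this
assignment to all formulae:
\begin{align*}
\val{B \SL A} &= \{ \alpha \in W^* \mid \alpha \val{A} \subseteq \val{B} \},\\
\val{A \BS B} &= \{ \alpha \in W^* \mid \val{A} \alpha \subseteq \val{B} \},\\
\val{{!}A} &= \val{A} \cap \{ \varepsilon \}.
\end{align*}
For a sequence, let
$\val{A_1, \dots, A_n} = \val{A_1} \dots \val{A_n}$; this is
$\{\varepsilon\}$ if $n = 0$. A sequent $\Pi \to C$ is {\em true} in
the model if $\val{\Pi} \subseteq \val{C}$.

\begin{lemma}\label{Lm:sound}
Every sequent derivable in $\CC$ is true in every model.
\end{lemma}

\begin{proof}
Axioms are true, and we check that the rules preserve truth. For
$(\to\SL)$ this is the definition of $\val{B \SL A}$. For $(\SL\to)$,
the left premise gives
$\val{B \SL A}\val{\Pi} \subseteq \val{B \SL A}\val{A} \subseteq \val{B}$,
and concatenation is monotone. The rules for $\BS$ are symmetric.
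For $({!}\to)$, use $\val{{!}A} \subseteq \val{A}$. In $(\to{!})$, the
value of the antecedent is included in $\val{B}$ and in
$\{\varepsilon\}$, hence in $\val{{!}B}$. Finally, $\val{{!}A}$ is
either $\varnothing$ or $\{\varepsilon\}$, so $(\PERM_{1,2})$ and
$(\CONTR)$ do not change the value of the antecedent.
\end{proof}

\section{Grammars and Cyclic Shifts}\label{S:shifts}

A {\em grammar} consists of a finite alphabet $V$, a start symbol
$z \in V$, and a finite set $P \subseteq V^* \times V^*$ of
{\em productions.} We write $xuy \Rightarrow xvy$ whenever
$(u,v) \in P$ and $x, y \in V^*$, and $\Rightarrow^*$ for the
reflexive-transitive closure of $\Rightarrow$. For every recursively
enumerable language $M$ over a finite alphabet $\Sigma$ there is a
grammar with $\Sigma \subseteq V$ such that
$M = \{ w \in \Sigma^* \mid z \Rightarrow^* w \}$
(see~\cite{Chomsky1959}\cite[Chapter~9]{HU}).

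Fix a grammar. Take a new letter $\#$, the {\em end marker,} and let
$$
W = V \cup \{\#\}, \qquad Q = P \cup \{ (a,a) \mid a \in W \}.
$$
Call a language $X \subseteq W^*$ {\em closed} if
\begin{itemize}
\item[(a)] $z\# \in X$;
\item[(b)] $\alpha u \in X$ implies $v \alpha \in X$, for all
$(u,v) \in Q$ and $\alpha \in W^*$.
\end{itemize}
Thus words are treated as queues: $u$ leaves on the right and $v$
enters on the left. For the pairs $(a,a)$, condition (b) says exactly
that $X$ is invariant under cyclic shifts. This lets a production reach
any place in a word, as in Post's normal systems~\cite{Post1943}.

\begin{example}
The production $(b, cd)$ turns $abe$ into $acde$. In the queue this
takes two shifts, the production itself, and one more shift:
$$
abe\# \;\mapsto\; \#abe \;\mapsto\; e\#ab \;\mapsto\; cde\#a
\;\mapsto\; acde\#.
$$
\end{example}

Let $S$ consist of all cyclic shifts of the words $w\#$ with
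$z \Rightarrow^* w$:
$$
S = \{ y \# x \mid x, y \in V^* \text{ and } z \Rightarrow^* xy \}.
$$
In particular, for $w \in V^*$ we have $w\# \in S$ if and only if
$z \Rightarrow^* w$.

\begin{lemma}\label{Lm:least}
$S$ is the least closed language.
\end{lemma}

\begin{proof}
By definition, $S$ contains $z\#$ and is invariant under cyclic shifts.
Let $(u,v) \in P$ and $\alpha u \in S$. Since $\#$ does not occur in
$u$, we have $\alpha = y \# x$ with $z \Rightarrow^* xuy$. Then
$z \Rightarrow^* xvy$, so $v\alpha = vy\#x \in S$. Thus $S$ is closed.

Now let $X$ be any closed language and let $(u,v) \in P$. If $X$
contains $xuy\#$, then it contains $y\#xu$ (by shifts), $vy\#x$
(by~(b)), and $xvy\#$ (by shifts). Starting from~(a), by induction we
get $w\# \in X$ whenever $z \Rightarrow^* w$. Shifting these words
gives $S \subseteq X$.
\end{proof}

\section{Undecidability of $\CC$ and $\CCu$}\label{S:undec}

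We regard the letters of $W$ as variables, so that words over $W$ are
sequences of formulae. Let $s$ be a variable outside $W$.

For a sequence $\Phi = B_1, \dots, B_n$, let $A \SL \Phi$ abbreviate
$(\dots(A \SL B_n) \SL \dots) \SL B_1$; this is $A$ if $n = 0$. The
inferences
$$
\infer[(\to\SL)^*]{\Pi \to A \SL \Phi}{\Pi, \Phi \to A}
\qquad\qquad
\infer[(\SL\to)^*]{A \SL \Phi, \Phi, \Pi \to C}{A, \Pi \to C}
$$
stand for $n$ applications of the corresponding rule; in the second
one, the left premises are the axioms $B_i \to B_i$. Likewise,
unfolding the definition $n$ times shows that in any model
\begin{equation}\label{Eq:div}
\alpha \in \val{A \SL \Phi} \iff \alpha \val{\Phi} \subseteq \val{A}.
\end{equation}

For each $(u,v) \in Q$, let
$$
F_{u,v} = (s \SL (s \SL u)) \SL v,
$$
and let $\Gamma$ list all the formulae ${!}F_{u,v}$ in some fixed
order. Finally, let
$$
H = s \SL (\Gamma, z, \#), \qquad \Theta = {!}H, \Gamma.
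$$
The formulae $F_{u,v}$ express condition (b), and $H$ expresses
condition (a). Since $H$ also consumes $\Gamma$, we shall not need
weakening.

\begin{theorem}\label{Th:encoding}
For every $w \in V^*$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $z \Rightarrow^* w$;
\item[\rm(ii)] $\Theta, w, \# \to s$ is derivable in $\CCu$;
\item[\rm(iii)] $\Theta, w, \# \to s$ is derivable in $\CC$.
\end{itemize}
\end{theorem}

\begin{proof}
\fbox{(i) $\Rightarrow$ (ii)}
Let $D$ be the set of all $\alpha \in W^*$ such that
$\Theta, \alpha \to s$ is derivable in $\CCu$. The following two
derivations show that $D$ satisfies (a) and (b), respectively:
$$
\infer[({!}\to)]{{!}H, \Gamma, z, \# \to s}
{\infer[(\SL\to)^*]{H, \Gamma, z, \# \to s}{s \to s}}
\qquad
\infer[(\PERM, \CONTR)]{\Theta, v, \alpha \to s}
{\infer[({!}\to)]{{!}F_{u,v}, v, \Theta, \alpha \to s}
{\infer[(\SL\to)^*]{F_{u,v}, v, \Theta, \alpha \to s}
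{\infer[(\SL\to)]{s \SL (s \SL u), \Theta, \alpha \to s}
{\infer[(\to\SL)^*]{\Theta, \alpha \to s \SL u}{\Theta, \alpha, u \to s}
& s \to s}}}}
$$
In the last step on the right, the formulae of $\Theta$, which all
begin with ${!}$, are moved to the left of $v$, and ${!}F_{u,v}$ is
moved next to its copy in $\Theta$ and contracted with it. So $D$ is
closed, and $S \subseteq D$ by Lemma~\ref{Lm:least}. If
$z \Rightarrow^* w$, then $w\# \in S \subseteq D$.

\fbox{(ii) $\Rightarrow$ (iii)}
Every derivation in $\CCu$ is a derivation in $\CC$.

\fbox{(iii) $\Rightarrow$ (i)}
Take a model over $W$ in which
$$
\val{a} = \{a\} \ \text{ for } a \in W, \qquad \val{s} = S.
$$
By Lemma~\ref{Lm:least}, $S$ is closed. Let $(u,v) \in Q$.
By~(\ref{Eq:div}), $\val{s \SL u} = \{ \alpha \mid \alpha u \in S \}$,
so condition (b) gives $v \val{s \SL u} \subseteq S$. This means that
$v \in \val{s \SL (s \SL u)}$, that is, by~(\ref{Eq:div}) again,
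$\varepsilon \in \val{F_{u,v}}$. Hence
$\val{\Gamma} = \{\varepsilon\}$. Next,
$\val{\Gamma, z, \#} = \{ z\# \} \subseteq S$ by condition (a), so
$\varepsilon \in \val{H}$. Hence $\val{\Theta} = \{\varepsilon\}$.

If $\Theta, w, \# \to s$ is derivable in $\CC$, then by
Lemma~\ref{Lm:sound} it is true in this model. Therefore $w\# \in S$,
that is, $z \Rightarrow^* w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Choose a grammar generating an undecidable recursively enumerable
language $M$. By Theorem~\ref{Th:encoding}, the computable map sending
$w$ to the sequent $\Theta, w, \# \to s$ reduces membership in $M$ to
derivability in $\CC$, and also to derivability in $\CCu$.
\end{proof}

Let us compare this argument with earlier ones. When product is
available, a production can be applied in the middle of the antecedent,
and the encoding is direct~\cite{LMSS}\cite{KKNS}. Our calculi have no
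product. The proofs for one division known to
us~\cite{KKS2016}\cite{KKS2020}\cite{KKS2021} all rest on the
construction of Buszkowski~\cite{Buszko1982}. In~\cite{KKS2016}, the
grammar is first taken in binary form. Each non-context-free production
is then simulated in an auxiliary calculus by seven rule schemes, which
use marked copies of the alphabet and five control variables. The proof
goes on to eliminate cut in that calculus, analyse its cut-free
derivations, and embed it into $\CC$ by permuting inferences. Lastly,
for want of weakening, it searches through the subsets of the set of
rules. None of these steps is needed above. Productions and shifts are
instances of one scheme, $F_{u,v}$, and the marker never has to be
removed, since $S$ is invariant under shifts.

Several ingredients are borrowed. Moving letters from one end of the
antecedent to the other by means of $(\to\SL)$ is the idea behind
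Buszkowski's construction, and rewriting by rotation goes back to
Post~\cite{Post1943}. Language models are the standard semantics of the
Lambek calculus, and our clause for ${!}$ is a degenerate case of
Girard's phase semantics~\cite{Girard87}. Proving an encoding faithful
by means of a model is the method of Lafont~\cite{Lafont}. It was
applied to commutative linear logics without weakening by Suzuki and
Sano~\cite{SuzukiSano}, and language models serve this purpose
in~\cite{KKS2022}, for a Lambek calculus with additive conjunction and
the unit. Disposing of ${!}$-formulae by putting them into a
denominator is a variant of the simulation of weakening in~\cite{KKNS},
where the unit constant is used. What we add is the encoding
$F_{u,v}$ together with the model $\val{s} = S$.

\begin{remark}
The sequents in~\cite{KKS2016} have a special form: ${!}$ is never
nested, and it is applied only to formulae of Horn depth at most~2,
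that is, formulae whose denominators have only variables as their own
denominators. Our proof covers this restricted class too. Replace $H$ by
$H_0 = s \SL (z, \#)$, and let $D$ consist of those $\alpha$ for which
${!}H_0, \Gamma', \alpha \to s$ is derivable for some subsequence
$\Gamma'$ of $\Gamma$. The same two derivations show that $D$ is
closed: take $\Gamma'$ empty in the first one, and in the second one
omit the contraction if ${!}F_{u,v}$ is not yet in $\Gamma'$. In our
model $\val{{!}H_0, \Gamma'} = \{\varepsilon\}$ for every $\Gamma'$. So
$D = S$, and $z \Rightarrow^* w$ is decided by finitely many
derivability tests of the restricted form.
\end{remark}

\section{Future Work}

Cut and weakening for ${!}$ also preserve truth in our models, so the
proof applies unchanged if either rule is added. It uses empty
antecedents nowhere in the two derivations, but it does use unrestricted
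permutation and contraction for ${!}$-formulae. In the calculi with
brackets, contraction changes the bracket structure, and undecidability
for one division is obtained in~\cite{KKS2021} through Buszkowski's
construction. It would be interesting to know whether the queue
encoding, with a suitable semantics for brackets, shortens those proofs
as well.

\end{document}
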